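# The exact diversity–multiplexing tradeoff of OFDM and generic selective-fading MIMO multiple-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coronel, Gärtner and Bölcskei proposed a formula, the Jensen curve, for the diversity–multiplexing tradeoff of selective-fading MIMO multiple-access channels. Their achievability proof is conditional, and the formula is known to fail in general. For every number of slots $N$, every covariance rank $\rho<N$ and all antenna numbers, we give an explicit curve that bounds the tradeoff for every covariance. It equals the tradeoff, at an explicit finite block length, for almost every covariance and for every OFDM channel with $\rho$ consecutive taps. With $m\le M$ antennas at the two ends, it coincides with the Jensen curve exactly when $N(M-m+1)\ge \rho M-m+1$. The proof reduces outage to a dimension count for matrix polynomials over $\mathbb C[t]/(t^k)$, which we carry out with vector bundles on the projective line.

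## 1. Model and previous results

There are $U$ users with $n_t$ antennas each and a receiver with $n_r$ antennas. The channel has $N$ slots, each used $T$ times. At signal-to-noise ratio $\gamma$,

$$Y_n=\sqrt{\gamma/n_t}\,\sum_{u=1}^U H_{u,n}X_{u,n}+Z_n,\qquad X_{u,n}\in\mathbb C^{n_t\times T},\quad 1\le n\le N.$$

The noise is standard complex Gaussian, and only the receiver knows the channel. The scalar links are independent, and each has law $\mathcal{CN}(0,\Sigma)$ across the slots. Write $\Sigma=AA^*$, where $A=(a_{nl})\in\mathbb C^{N\times\rho}$ and $\rho=\operatorname{rank}\Sigma$. The model of [1] is the case $T=1$.

User $u$ has $\lceil\gamma^{NTr_u}\rceil$ codewords, with $r_u>0$, each of energy at most $n_tNT$. The optimal diversity $d^\star(\mathbf r)$ is the supremum, over families of codes, of $\liminf_{\gamma\to\infty}(-\log P_e/\log\gamma)$. Here $P_e$ is the probability that some user is decoded wrongly. The symbols $\doteq,\dot\le,\dot\ge$ compare quantities up to factors $\gamma^{o(1)}$.

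For $m\le M$, let $G=(G_1,\dots,G_\rho)$ consist of independent standard complex Gaussian $M\times m$ matrices. Put

$$H_n=\sum_l a_{nl}G_l,\qquad \Delta=\prod_{n=1}^N\det(I+\gamma H_n^*H_n),\qquad P_A(r)=\mathbb P(\Delta\le\gamma^{Nr}).$$

For a nonempty set $\mathcal S$ of users, write $r(\mathcal S)=\sum_{u\in\mathcal S}r_u$. A subscript $\mathcal S$ means that we take

$$m=\min(|\mathcal S|n_t,n_r),\qquad M=\max(|\mathcal S|n_t,n_r).$$

Transposing the matrices does not change $\Delta$, so $P_A$ describes the outage of $\mathcal S$ whichever end has more antennas.

The *Jensen curve* $J$ is the piecewise linear function with

$$J(j)=(m-j)(\rho M-j),\qquad j=0,\dots,m,$$

and $J=0$ beyond $m$. The previous results are as follows.

- Zheng and Tse [3] solved flat fading ($\rho=1$) and independent blocks ($\rho=N$). Tse, Viswanath and Zheng [4] solved the flat multiple-access channel for block length at least $Un_t+n_r-1$.
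- Medles and Slock [5] obtained $J$ for the single-user channel with $\rho$ i.i.d. taps. Slock [6] gave $\rho m$ as the minimum number of OFDM subcarriers needed to attain it.
- Coronel, Gärtner and Bölcskei [1], extending the single-user work of Coronel and Bölcskei (see [2]), proved $d^\star(\mathbf r)\le\min_{\mathcal S}J_{\mathcal S}(r(\mathcal S))$. Their Theorem 2 asserts equality. Its proof assumes that codes satisfying a certain eigenvalue criterion exist.
- Lu, Lahtonen, Vehkalahti and Hollanti [7] observed that equality fails for two independent blocks. They also showed that lattice codes cannot meet the criterion in a range of flat-fading cases. Mroueh and Belfiore [8] subsequently argued that $J$ is nevertheless achievable for time- or frequency-selective channels.

To my knowledge, the tradeoff had not been determined for general $1<\rho<N$, even for one user and OFDM.

## 2. New results

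Assume $N>\rho$. For integers $0\le\kappa\le q\le m$, define

$$F(q,\kappa)=(m-q)(\rho M-q)+N\kappa(M-q+\kappa).$$

For $j=0,\dots,m$, put

$$\boxed{\,e(j)=\min_{j\le q\le m}F(q,q-j)=\min_{j\le q\le m}\big[(m-q)(\rho M-q)+N(q-j)(M-j)\big].}\tag{1}$$

**Let $D$ be the lower convex envelope of the points $(j,e(j))$**, extended by zero beyond $m$. It is continuous, convex and nonincreasing.

The first term of $F$ is the cost of losing $m-q$ directions common to all slots. The second is the cost of losing $\kappa$ further directions separately in each slot. The Jensen curve accounts only for $\kappa=0$.

Call $A$ *Vandermonde* if $a_{nl}=z_n^{l-1}$ for distinct $z_1,\dots,z_N\in\mathbb C$, up to nonzero row scalings and right multiplication by an invertible matrix. This covers OFDM with $\rho$ consecutive taps, any nonsingular tap covariance, and any $N$ distinct subcarriers.

Call $A$ *extremal* if $P_A(r)\doteq\gamma^{-D(r)}$ for all $r>0$ and all $m\le M$.

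**Theorem 1 (outage exponent).**

(a) For every $A$ and every $r>0$, $P_A(r)\mathrel{\dot\ge}\gamma^{-D(r)}$.

(b) Every Vandermonde $A$ is extremal.

(c) Let $A(\omega)$ be a real-analytic family, on a connected open subset of a Euclidean space, that has a Vandermonde member. Then $A(\omega)$ is extremal for almost every $\omega$. In particular, almost every $A\in\mathbb C^{N\times\rho}$ is extremal.

(d) We have $D\le J$, and $D=J$ if and only if

$$N\ \ge\ N_0:=\rho+\left\lceil\frac{(\rho-1)(m-1)}{M-m+1}\right\rceil .$$

Part (c) applies to doubly selective channels with $\rho$ paths. There $a_{nl}=\sigma_l\exp(i\langle\omega_l,\xi_n\rangle)$, with distinct time–frequency positions $\xi_n\in\mathbb R^2$, Doppler–delay shifts $\omega_l\in\mathbb R^2$ and amplitudes $\sigma_l>0$. Taking $\omega_l=l\omega_1$ with $\omega_1$ generic gives a Vandermonde member.

**Theorem 2 (multiple-access tradeoff).**

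(a) For every $A$ and every $T$,

$$d^\star(\mathbf r)\le\min_{\mathcal S\ne\emptyset}D_{\mathcal S}(r(\mathcal S)).\tag{2}$$

(b) If $A$ is extremal, equality holds in (2) whenever each $D_{\mathcal S}$ has right derivative at least $-NT$ at $r(\mathcal S)$. This condition holds at all rates if $NT\ge\rho(Un_t+n_r-1)$.

(c) If $A$ is extremal and

$$N\ge\max\{\rho Un_t,\ \rho\max(n_t,n_r)+\min(n_t,n_r)-1\},\tag{3}$$

then $d^\star(\mathbf r)=\min_{\mathcal S}J_{\mathcal S}(r(\mathcal S))$ for every $T\ge1$.

For extremal covariances, part (c) proves the formula of [1] in its original model, with no assumption that special codes exist. The first term in (3) is the block-length hypothesis of [1], and it is the larger term whenever $n_r\le(U-1)n_t$.

For $\rho<N<N_0$, no covariance attains the whole Jensen curve, contrary to [8], and Theorem 2 gives the correct replacement. Also, $N_0\le\rho m-(m-1)$. So when $m\ge2$ and codes may span several OFDM symbols, fewer subcarriers suffice than the number given in [6].

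**Example.** Take $m=M=5$, $\rho=2$ and $N=3$.

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $J(r)$ | 50 | 36 | 24 | 14 | 6 | 0 |
| $D(r)$ | 50 | 36 | 23 | 12 | 3 | 0 |

At $r=2$ the unique minimizer is $(q,\kappa)=(3,1)$, so both outage mechanisms act together.

**Sources of the method.** The reading of diversity as a codimension comes from [3]. Section 3 uses the theory of contact loci in [9]. The loci of complex matrix polynomials of bounded rank are described in [10]. We need a version over $\mathbb C[t]/(t^k)$ with conditions at marked points. For this we filter a bundle by the kernels of the powers of a nilpotent endomorphism, an idea used in the study of Higgs bundles [11, 12].

## 3. From outage to dimension counting

All dimensions are over $\mathbb C$. Let $R=\mathbb C[t]/(t^k)$ and $p=\rho mM$. For $G\in(R^{M\times m})^\rho\cong\mathbb C^{kp}$, define $H_n=\sum_la_{nl}G_l$ as before, and set

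$$\ell(G)=\sum_n\dim H_n(R^m),$$

$$c_A(k,r)=\operatorname{codim}\{G:\ell(G)\le kNr\},\qquad g_A(r)=\inf_{k\ge1}\frac{c_A(k,r)}k .$$

These definitions make sense for every $A\in\mathbb C^{N\times\rho}$. The numbers $c_A(k,r)$ are unchanged by nonzero row scalings and by invertible right multiplication. The function $g_A$ is nonincreasing.

**Lemma 3.** For fixed $k,r,c$, the set $\{A:c_A(k,r)\le c\}$ is Zariski closed.

*Proof.* The condition $\ell(G)\le kNr$ bounds the rank of a matrix whose entries are polynomials in $(A,G)$, so it is closed. Each fibre over $A$ is a cone, so its dimension equals its local dimension at $G=0$. Local fibre dimension is upper semicontinuous. ∎

**Lemma 4.** If $0<r'<r<r''$, then

$$\gamma^{-g_A(r')}\mathrel{\dot\le}P_A(r)\mathrel{\dot\le}\gamma^{-g_A(r'')}.$$

*Proof.* The case $A=0$ is trivial. Let $h\ge1$ be the generic rank of $\mathbf H=\operatorname{diag}(H_1,\dots,H_N)$ as a function on $\mathbb C^p$. For $0\le j\le h$, let $\mathfrak a_j$ be its ideal of $j\times j$ minors, with $\mathfrak a_0=(1)$.

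Choose a log resolution $\mu:X'\to\mathbb C^p$ of $\mathfrak a=\prod_j\mathfrak a_j$ that is an isomorphism away from the zeros of $\mathfrak a$, as in [9]. It has a simple normal crossings divisor $\sum_i\Gamma_i$ with

$$\mathfrak a_j\mathcal O_{X'}=\mathcal O_{X'}\Big(-\sum_i\beta_{ji}\Gamma_i\Big),\qquad \operatorname{div}(\operatorname{Jac}\mu)=\sum_i(\alpha_i-1)\Gamma_i,\quad\alpha_i\ge1.$$

Call a vector $u\ge0$ *admissible* if the $\Gamma_i$ with $u_i>0$ have a common point. Put

$$\Lambda(u)=\max_{0\le j\le h}(j-\beta_j\cdot u),\qquad \phi(r)=\inf\{\alpha\cdot u:\ u\text{ admissible},\ \Lambda(u)<Nr\}.$$

*Volumes.* By Cauchy–Binet, $\Delta$ is the sum over $j$ of $\gamma^j$ times the sum of the squared moduli of the $j\times j$ minors of $\mathbf H$. Around any point of $X'$, take a small polydisc chart, rescaled to $|y_i|<1$, in which the divisors meeting the chart are coordinate hyperplanes.

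For those coordinates substitute $|y_i|^2=\gamma^{-u_i}$. Then $\Delta\circ\mu$ is within constant factors of $\gamma^{\Lambda(u)}$. After the other variables are integrated out, the pulled-back Lebesgue measure is within constant factors of $\gamma^{-\alpha\cdot u}du$ times a power of $\log\gamma$.

Integrating over a small box next to an admissible $u$ with $\Lambda(u)<Nr$ gives $P_A(r)\mathrel{\dot\ge}\gamma^{-\phi(r)}$. Here we use that the Gaussian density is bounded below on compact sets.

For the other direction, $\mathbb P(\|G\|>\log\gamma)$ decays faster than any power of $\gamma$. Scaling $G$ down decreases $\Delta$. Up to that negligible term, therefore,

$$P_A(r)\le(\log\gamma)^{2p}\operatorname{vol}\{\|G\|\le1:\Delta\le\gamma^{Nr}\}.$$

Since $\mu$ is proper, finitely many charts cover the preimage of the unit ball. In each chart, outage implies $\Lambda(u)<Nr''$ for large $\gamma$, and hence $\alpha\cdot u\ge\phi(r'')$. Thus $P_A(r)\mathrel{\dot\le}\gamma^{-\phi(r'')}$.

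*Arcs.* For an arc $G\in\mathbb C[[t]]^p$, the Smith normal form of $\mathbf H$ gives

$$\ell(G\bmod t^k)=\max_j\,(jk-\operatorname{ord}_G\mathfrak a_j).$$

A *cylinder* is a set of arcs defined by a constructible condition on finitely many coefficients. We use two facts from [9, Theorem A and Corollary B].

1. The arcs with a given finite value of $\operatorname{ord}\mathfrak a$ form a finite disjoint union of cylinders $C_\nu$, indexed by admissible integer vectors $\nu$. Here $C_\nu$ is the image of the set of arcs on $X'$ having contact order $\nu_i$ with each $\Gamma_i$. Its codimension is $\alpha\cdot\nu$.
2. The codimension of $\{\operatorname{ord}\mathfrak a\ge b\}$ tends to infinity with $b$.

On $C_\nu$ we have $\ell=k\Lambda(\nu/k)$. It follows that

$$c_A(k,r)=\min\{\alpha\cdot\nu:\ \nu\text{ admissible and integral},\ \Lambda(\nu/k)\le Nr\}.$$

So $g_A(r)$ is the infimum of $\alpha\cdot u$ over rational admissible $u$ with $\Lambda(u)\le Nr$. This gives $\phi(r)\le g_A(r')$. By rational approximation it also gives $g_A(r'')\le\phi(r'')$. ∎

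## 4. The codimension bound for Vandermonde matrices

**Proposition 5.** If $A$ is Vandermonde, then $c_A(k,r)\ge kD(r)$ for all $k$ and $r$.

*Proof.* We may assume $a_{nl}=z_n^{l-1}$. Put $d=\rho-1$. The polynomial $H(z)=\sum_lG_lz^{l-1}$ defines a map of vector bundles on $\mathbb P^1_{\mathbb C}$,

$$H:\mathcal O\otimes_{\mathbb C}R^m\longrightarrow\mathcal O(d)\otimes_{\mathbb C}R^M.$$

It commutes with $t$, and $H(z_n)=H_n$.

**Step 1: the data attached to $G$.** Let $E$ be the image sheaf of $H$, with inclusion $\iota:E\to\mathcal O(d)\otimes R^M$. It is torsion-free, hence a vector bundle. It is globally generated and embeds in $\mathcal O(d)^{kM}$. So it is a sum of line bundles of degrees between $0$ and $d$. Write $Q=\operatorname{rank}E$ and $\delta=\deg E\ge0$.

Multiplication by $t$ induces an endomorphism $\theta$ of $E$ with $\theta^k=0$. Let $B:\mathcal O^m\to E$ be the restriction of $H$. Let $C:E\to\mathcal O(d)^M$ be the coefficient of $t^{k-1}$ in $\iota$. The images of the maps $\theta^iB$ generate $E$, and

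$$\iota=\sum_{i=0}^{k-1}t^{k-1-i}C\theta^i.$$

Thus $(\theta,B,C)$ determines $G$.

The sheaves $E_j=\ker\theta^j$ form a flag of subbundles $0=E_0\subset\dots\subset E_k=E$. Put $q_j=\operatorname{rank}(E_j/E_{j-1})$. At the generic point, $q_j$ counts the Jordan blocks of $\theta$ of size at least $j$. The generic fibre has $m$ generators under $\theta$, so $q_j\le m$.

In the fibre $E(z_n)$, let $K_n=\ker\iota(z_n)$. This subspace is invariant under $\theta(z_n)$ and killed by $C(z_n)$. Let $\kappa_{nj}$ be the dimension of the image of $K_n\cap E_j(z_n)$ in $(E_j/E_{j-1})(z_n)$. Then $0\le\kappa_{nj}\le q_j$ and $\sum_j\kappa_{nj}=\dim K_n$. The map onto $E$ is surjective on fibres, so

$$\ell(G)=\sum_n(Q-\dim K_n)=\sum_{n,j}(q_j-\kappa_{nj}).\tag{4}$$

The *type* of $G$ consists of the isomorphism class of $E$, the ranks and degrees of the $E_j$, and the numbers $\kappa_{nj}$. There are finitely many types, because $E/E_j\cong\operatorname{im}(t^jH)$ has degree between $0$ and $dkm$. Fix a type and a bundle $E$ representing it. Let $\mathcal Z$ be the set of $G$ of this type.

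**Step 2: counting the triples $(E_\bullet,\theta,K_\bullet)$.** Let $\mathcal T$ be the set of triples on $E$ with the prescribed ranks, degrees and $\kappa_{nj}$, such that $E_j=\ker\theta^j$ and $\theta(z_n)K_n\subset K_n$. It is locally closed in a product of Quot schemes, the space $\operatorname{End}E$, and Grassmannians. We claim that

$$\dim\mathcal T\le\dim\operatorname{Aut}E-\sum_jq_j^2+\sum_{n,j}\kappa_{nj}(q_j-\kappa_{nj}).\tag{5}$$

Fix a smooth point of the reduced variety $\mathcal T$, and define three sheaves:

- $\mathfrak g=\mathcal End(E)$;
- $\mathfrak p\subset\mathfrak g$, the sections that preserve every $E_j$ and whose value at each $z_n$ preserves $K_n$;
- $\mathfrak n\subset\mathfrak p$, the sections that also send every $E_j$ into $E_{j-1}$.

Then $\theta$ is a section of $\mathfrak n$, and $[\mathfrak p,\theta]\subset\mathfrak n$.

A flag and a subspace always have a common adapted basis. Hence $\mathfrak p/\mathfrak n$ is the direct sum, over $j$, of the sheaves of endomorphisms of $E_j/E_{j-1}$ that preserve the induced $\kappa_{nj}$-dimensional subspace at each $z_n$. Riemann–Roch gives

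$$\chi(\mathfrak p/\mathfrak n)=\sum_jq_j^2-\sum_{n,j}\kappa_{nj}(q_j-\kappa_{nj}).\tag{6}$$

Define a coherent sheaf $\mathcal N$ by the exact sequence

$$0\to\mathfrak p\xrightarrow{\ x\mapsto(x,\,-[x,\theta])\ }\mathfrak g\oplus\mathfrak n\to\mathcal N\to0.$$

We show that the tangent space of $\mathcal T$ embeds in $H^0(\mathcal N)$. A tangent vector is the velocity of a holomorphic curve $(E_\bullet(s),\theta(s),K_\bullet(s))$ in $\mathcal T$. The dimensions of the intersections of each $K_n(s)$ with the flag are constant. So, locally on $\mathbb P^1$, adapted frames can be chosen holomorphically in $s$.

These frames give local automorphisms $g(s)=1+sx+O(s^2)$ of $E$ that carry $(E_\bullet,K_\bullet)$ to $(E_\bullet(s),K_\bullet(s))$. Each $g(s)^{-1}\theta(s)g(s)$ is a section of $\mathfrak n$. Its derivative $y=\dot\theta-[x,\theta]$ is therefore a section of $\mathfrak n$.

The velocity of $(E_\bullet,K_\bullet)$ determines $x$ modulo $\mathfrak p$, and conversely. So the local pairs $(x,y)$ glue to a section of $\mathcal N$. This section depends linearly on the tangent vector and determines it. Holomorphic and algebraic global sections agree on $\mathbb P^1$, so we obtain the embedding.

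At the generic point, the centralizer of $\theta$ lies in $\mathfrak p$ and has dimension

$$\sum_jq_j^2=\operatorname{rank}\mathfrak p-\operatorname{rank}\mathfrak n.$$

Thus $[\,\cdot\,,\theta]:\mathfrak p\to\mathfrak n$ is generically surjective. The cokernel of $\mathfrak g\to\mathcal N$ is $\mathfrak n/[\mathfrak p,\theta]$, which is therefore torsion. On a curve, this implies that $H^1(\mathfrak g)\to H^1(\mathcal N)$ is surjective. Hence

$$h^0(\mathcal N)=\chi(\mathfrak g)-\chi(\mathfrak p/\mathfrak n)+h^1(\mathcal N)\le h^0(\mathfrak g)-\chi(\mathfrak p/\mathfrak n).$$

Since $h^0(\mathfrak g)=\dim\operatorname{Aut}E$, this and (6) prove (5).

**Step 3: counting $B$ and $C$.** Fix a triple that arises from some $G$. The map $B$ lies in a space of dimension $m\,h^0(E)=m(Q+\delta)$.

Let $E'\supset E$ be the bundle of sections of $E$ that may have a simple pole at each $z_n$, with residue in $K_n$. It has rank $Q$ and degree $\delta+\sum_{n,j}\kappa_{nj}$. A map from $E$ to a vector bundle extends to $E'$ exactly when it kills every $K_n$. In particular, $C$ and $\iota$ extend.

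The extension of $\iota$ embeds $E'$ in $\mathcal O(d)^{kM}$. So $E'\cong\bigoplus_i\mathcal O(d_i')$ with all $d_i'\le d$. Consequently $C$ lies in a space of dimension

$$M\sum_i(d-d_i'+1)=M\Big(\rho Q-\delta-\sum_{n,j}\kappa_{nj}\Big).$$

**Step 4: conclusion.** Consider all tuples $(E_\bullet,\theta,K_\bullet,B,C)$ that arise from some $G\in\mathcal Z$ and some identification of its image sheaf with $E$. They form a constructible set. Indeed, the conditions are that the triple lies in $\mathcal T$, the $\theta^iB$ generate $E$, $\iota$ is injective, and $K_n=\ker\iota(z_n)$.

Different identifications give different tuples, because the $\theta^iB$ generate $E$. So the fibres of this set over $\mathcal Z$ are copies of $\operatorname{Aut}E$. Steps 2 and 3 give

$$\dim\mathcal Z\le-\sum_jq_j^2+\sum_{n,j}\kappa_{nj}(q_j-\kappa_{nj})+m(Q+\delta)+M\Big(\rho Q-\delta-\sum_{n,j}\kappa_{nj}\Big).$$

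Subtract this from $k\rho mM$ and use $Q=\sum_jq_j$. We obtain

$$\operatorname{codim}\mathcal Z\ge\frac1N\sum_{n,j}F(q_j,\kappa_{nj})+(M-m)\delta\ge\frac1N\sum_{n,j}D(q_j-\kappa_{nj}).$$

By convexity and (4), the right side is at least $kD(\ell(G)/(kN))$. This is at least $kD(r)$ for every type with $\ell(G)\le kNr$. ∎

## 5. A matching construction for every covariance

We must realize the segments between the vertices of $D$ as well as the vertices themselves. The next lemma makes this possible.

**Lemma 6.** The endpoints of any edge of $D$ on $[0,m]$ can be written, in some order, as $(q-\kappa,F(q,\kappa))$ and $(q'-\kappa',F(q',\kappa'))$, where

$$q\le q',\qquad\kappa\le\kappa',\qquad N\kappa\le(\rho-1)q,\qquad N\kappa'\le(\rho-1)q'.$$

*Proof.* At each endpoint choose the least minimizing $q$ in (1). If $\kappa=0$, then $N\kappa\le(\rho-1)q$ is trivial. If $\kappa\ge1$, then $F(q,\kappa)<F(q-1,\kappa-1)$. By integrality this says

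$$N(M-q+\kappa)\le\rho M+m-2q.$$

Since $m\le M$ and $N\ge\rho+1$,

$$N\kappa\le(\rho+1)M-2q-(\rho+1)(M-q)=(\rho-1)q.$$

If the edge has slope $-w$, both chosen pairs minimize $F(q,\kappa)+w(q-\kappa)$. Suppose that $q<q'$ and $\kappa>\kappa'$. The pairs $(q,\kappa')$ and $(q',\kappa)$ are also allowed. Replacing the original pairs by these lowers the sum of the two objective values by $N(q'-q)(\kappa-\kappa')>0$. This is impossible, so the pairs are comparable coordinatewise. ∎

**Proposition 7.** For every $A$ and every $r>0$, $g_A(r)\le D(r)$.

*Proof.* Take two pairs as in Lemma 6 and integers $0<b<k$. Put $(q_j,\kappa_j)=(q',\kappa')$ for $1\le j\le b$, and $(q_j,\kappa_j)=(q,\kappa)$ for $b<j\le k$. We show that

$$c_A(k,r)\le\sum_jF(q_j,\kappa_j)=kD(r)\qquad\text{for }r=\frac1k\sum_j(q_j-\kappa_j).\tag{7}$$

Such $r$ are dense in $[0,m]$. Since $g_A$ is nonincreasing and $D$ is continuous, (7) implies the proposition. By Lemma 3, it suffices to prove (7) for the dense set of $A$ in which any $\rho$ of the rows $a_1,\dots,a_N$ are independent.

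Define the $R$-modules

$$L=R^q\oplus(R/t^b)^{q'-q},\qquad K=R^\kappa\oplus(R/t^b)^{\kappa'-\kappa}.$$

They have $q_j$ and $\kappa_j$ cyclic summands of length at least $j$, respectively. In general, if two modules have such counts $x_j$ and $y_j$, their space of $R$-linear maps has dimension $\sum_jx_jy_j$.

Consider $R$-linear maps

$$B:R^m\to L,\qquad C_l:L\to R^M\ \ (1\le l\le\rho),\qquad\psi_n:K\to L\ \ (1\le n\le N).$$

Write $C(v)=\sum_lv_lC_l$ for $v\in\mathbb C^\rho$, and impose $C(a_n)\psi_n=0$ for all $n$. These are $NM\sum_j\kappa_j$ scalar equations. Let $\mathcal W$ be the open subset of their solution set on which

- $B$ is surjective and every $\psi_n$ is injective;
- $\dim\ker C(a_n)\le\dim K$ for every $n$;
- $\bigcap_l\ker C_l=0$.

On $\mathcal W$ we have $\ker C(a_n)=\operatorname{im}\psi_n$.

*The set $\mathcal W$ is nonempty.* List $1,\dots,q'$ in order, repeating each number $\rho-1$ times. Deal the first $N\kappa'$ entries cyclically to the $N$ slots. By Lemma 6 the list is long enough, and the first $\kappa$ rounds use only numbers $i\le q$. Since $\rho-1<N$, no slot receives a number twice.

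Set $v_{ni}=k$ if slot $n$ receives $i$ in the first $\kappa$ rounds. Set $v_{ni}=b$ if it receives $i$ in a later round, and $v_{ni}=0$ otherwise.

For each $i$, at most $\rho-1$ slots have $v_{ni}>0$. By the assumption on $A$, some complex linear form vanishes on exactly those rows. Those rows are independent, so we can add a $tR$-valued linear form taking the values $t^{v_{ni}}$ on them. This gives a linear map $f_i:\mathbb C^\rho\to R$ such that $f_i(a_n)$ is a unit times $t^{v_{ni}}$ for every $n$.

Let $\lambda_i\in\{k,b\}$ be the length of the $i$th summand of $L$. Define $C(v)$ by sending its generator to $t^{k-\lambda_i}f_i(v)\mathbf e_i\in R^M$. This is possible because $q'\le M$. Since $v_{ni}\le\lambda_i$,

$$\ker C(a_n)\cong\bigoplus_iR/t^{v_{ni}}\cong K.$$

Every $i$ is missed by some slot, so these kernels have zero intersection. Choose any surjection $B$, and let $\psi_n$ be an isomorphism onto $\ker C(a_n)$. This gives a point of $\mathcal W$.

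*Dimension count.* Counting variables and equations gives

$$\dim\mathcal W\ge\sum_j\big(mq_j+\rho Mq_j+N\kappa_jq_j-NM\kappa_j\big).$$

Map $\mathcal W$ to the space of $G$ by $G_l=C_lB$. Then $\ker B=\bigcap_l\ker G_l$. So $G$ determines $B$ up to $\operatorname{Aut}L$. Once $B$ is chosen, it determines each $C_l$, and it determines each $\psi_n$ up to $\operatorname{Aut}K$.

The fibres therefore have dimension at most $\sum_j(q_j^2+N\kappa_j^2)$. Hence the image has codimension at most $\sum_jF(q_j,\kappa_j)$. On the image, $\ell(G)=N(\dim L-\dim K)=kNr$. This proves (7). ∎

## 6. Proof of Theorem 1

Part (a) follows from Proposition 7, Lemma 4 and the continuity of $D$. Adding Proposition 5 gives (b).

For (c), fix $m,M,k$ and a rational $r>0$. Codimensions are integers, so by Lemma 3 the set $\{A:c_A(k,r)<kD(r)\}$ is Zariski closed. By Proposition 5, it misses the Vandermonde member of the family. Some polynomial therefore vanishes on this set but not on that member. Its composition with $A(\omega)$ is a nonzero real-analytic function, whose zero set has measure zero.

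Outside a countable union of such null sets, $g_{A(\omega)}(r)\ge D(r)$ for all rational $r>0$ and all $m\le M$. Lemma 4 and part (a) now give (c).

For (d), the choice $q=j$ in (1) shows that $e(j)\le J(j)$, so $D\le J$. Since $J$ is convex, $D=J$ exactly when $q=j$ is a minimizer for every $j$. The bracket in (1) is convex in $q$. So this happens exactly when its first increment satisfies

$$N(M-j)-(\rho M+m-2j-1)\ge0\qquad(0\le j<m).$$

The left side is nonincreasing in $j$, because $N\ge2$. The condition at $j=m-1$ is $N(M-m+1)\ge\rho M-m+1$, which is $N\ge N_0$. ∎

## 7. Proof of Theorem 2

We combine Theorem 1 with the Fano and random-coding arguments of [3, 4].

**(a)** Reveal the messages of the users outside $\mathcal S$ to the receiver. Given the channel, the mutual information between the remaining messages and the output is at most $T\log\Delta_{\mathcal S}+O(1)$.

Fix $0<r'<r(\mathcal S)$. By Fano's inequality, the conditional error probability is bounded away from zero, for large $\gamma$, on the event $\Delta_{\mathcal S}\le\gamma^{Nr'}$. Apply Theorem 1(a) and let $r'\uparrow r(\mathcal S)$.

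**(b)** Draw all codeword entries independently and uniformly from the unit disc. The energy constraint then holds for every codeword.

Consider a competing message tuple that differs from the transmitted one exactly on $\mathcal S$. The entries of the codeword differences of these users are independent. Each has a density bounded by a constant times the standard Gaussian density. The Chernoff bound and a Gaussian integral therefore bound the average pairwise error probability, given the channel, by $O(\Delta_{\mathcal S}^{-T})$.

Write $r=r(\mathcal S)$. By the union bound, the average probability that exactly the users in $\mathcal S$ are decoded wrongly is at most a constant times

$$\mathbb E\min\{1,\gamma^{NTr}\Delta_{\mathcal S}^{-T}\}.$$

Divide the range of $x=\log\Delta_{\mathcal S}/(N\log\gamma)$ into finitely many short intervals and a tail on which the integrand is negligible. Since $A$ is extremal, the expectation has exponent at least

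$$\Phi_{\mathcal S}(r)=\min_{x\ge r}\big[D_{\mathcal S}(x)+NT(x-r)\big].\tag{8}$$

Sum over $\mathcal S$ and choose codebooks that are no worse than average. This gives

$$d^\star(\mathbf r)\ge\min_{\mathcal S}\Phi_{\mathcal S}(r(\mathcal S)).\tag{9}$$

By convexity, $\Phi_{\mathcal S}(r)=D_{\mathcal S}(r)$ under the stated condition on the right derivative.

To bound the slopes of $D$, note that

$$\begin{aligned}F(q,q-j)-\rho(m-j)(M-j)&=(m-q)(\rho j-q)+(N-\rho)(q-j)(M-j)\\&\ge(q-j)\big[(M-j)-(m-q)\big]\ \ge\ 0.\end{aligned}$$

Hence $e(j)\ge\rho mM-\rho(M+m-1)j$, with equality at $j=0$. By convexity, every slope of $D$ is at least $-\rho(M+m-1)$. Since $M_{\mathcal S}+m_{\mathcal S}\le Un_t+n_r$, this proves (b).

**(c)** Condition (3) gives $N\ge\rho M_{\mathcal S}$ for every $\mathcal S$. So $D_{\mathcal S}=J_{\mathcal S}$ by Theorem 1(d). Let $J_1$ be the single-user Jensen curve. By (3), all its slopes are at least $-N$. Hence $\Phi_{\mathcal S}=J_1$ when $|\mathcal S|=1$.

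Now let $s=|\mathcal S|\ge2$ and $r=r(\mathcal S)$. On $[j,j+1]$, the curve $J_{\mathcal S}$ has slope $-(\rho M+m-2j-1)$. This is at least $-N$ once $j\ge\lfloor m/2\rfloor$. So the minimum in (8) is attained either at $x=r$ or at some $x\le m/2\le n_r/2$.

In the first case, $\Phi_{\mathcal S}(r)=J_{\mathcal S}(r)$. In the second case,

$$J_{\mathcal S}(x)\ge(m-x)(\rho M-x)\ge\rho(sn_t-x)(n_r-x)\ge\rho n_r(n_t-x/s)\ge J_1(x/s).$$

The last inequality follows from convexity, $J_1(0)=\rho n_tn_r$ and $J_1(n_t)=0$. Therefore

$$\Phi_{\mathcal S}(r)\ge J_1(x/s)+N(x-r)\ge J_1(r/s)\ge\min_{u\in\mathcal S}J_1(r_u).$$

In both cases $\Phi_{\mathcal S}(r(\mathcal S))$ is at least the right side of (2). Now (2) and (9) give (c). ∎

## 8. Exceptional covariances

The words "almost every" in Theorem 1(c) cannot be dropped. When $m=1$, Lemma 4 gives the answer for every covariance. Write $A_V$ for the submatrix formed by the rows in $V\subset\{1,\dots,N\}$.

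**Proposition 8.** Let $m=1$. For every $A$, the outage exponent on $(0,1]$ is the lower convex envelope of the points

$$\big(1-|V|/N,\ M\operatorname{rank}A_V\big),\qquad V\subset\{1,\dots,N\}.$$

*Proof.* The sets $V_j=\{n:H_n\equiv0\bmod t^j\}$, for $1\le j\le k$, form a decreasing chain, and $\ell(G)=\sum_j(N-|V_j|)$. For a given chain, requiring $H_n\equiv0\bmod t^j$ for all $n\in V_j$ is a linear condition of codimension $M\sum_j\operatorname{rank}A_{V_j}$. So $g_A$ is at least the envelope.

By submodularity of rank, the minimizers of $M\operatorname{rank}A_V-w|V|$ are closed under union and intersection. The endpoints of each edge of the envelope therefore come from two nested sets. Chains built from these two sets attain every rational point of the edge. Now apply Lemma 4. ∎

For example, take $N-1$ identical slots and one independent slot. Then $\rho=2$, and the exponent at $r=1/N$ is at most $M$. For $N\ge3$ this is less than $D(1/N)=2M(1-1/N)$.

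Two cases remain open here. For $m\ge2$, we do not classify the non-extremal covariances or compute their exponents. In particular, we do not know whether $A$ is extremal whenever any $\rho$ of its rows are independent. For blocks too short for Theorem 2(b) or (c), we prove only the bounds (2) and (9).
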